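\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}[1]{\bigskip\noindent\textbf{#1.}}

\title[Homomorphisms and the Wiman curve]{Mapping class group homomorphisms and the Wiman curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen--Lanier on homomorphisms between mapping class groups of closed surfaces. The proof shows that $\Mod(S_g)$ has no nontrivial homomorphism to $\Mod(S_h)$ when $g\geq 3$, $h\leq 2g$, and $h\neq g$. It treats even and odd genus together, and it uses only textbook facts about Dehn twists and finite group actions on surfaces.
\end{abstract}

\maketitle

\section{Introduction}

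Write $S_g$ for the closed, connected, oriented surface of genus $g$ and $\Mod(S_g)$ for its mapping class group, which consists of the orientation-preserving homeomorphisms of $S_g$ up to isotopy. The Dehn twist about a simple closed curve $c$ is denoted by $T_c$, and $i(c,d)$ is the geometric intersection number of $c$ and $d$.

The purpose of this paper is to give a simple proof of the following theorem.

\begin{theorem}
\label{thm:main}
Suppose that $g\geq 3$, $0\leq h\leq 2g$, and $h\neq g$. Then there is no nontrivial homomorphism
\[
\phi\colon \Mod(S_g)\to \Mod(S_h).
\]
\end{theorem}

This contains the main theorem of Chen--Lanier \cite[Theorem~1]{CL}, which has the same range for odd $g$ and the range $h\leq 2g-2$ for even $g$. (Their paper also has results about actions on spheres, which we do not address.)

Like their proof, ours finds a finite subgroup of the image that does not fit in the target. For $g\geq 3$, let
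\[
W_g=\langle\, x,y \mid x^{4g}=y^2=1,\ yxy=x^{2g-1}\,\rangle .
\]
This group has order $8g$, and it acts on the Wiman curve $w^2=z(z^{2g}+1)$, which has genus $g$. Theorem~\ref{thm:main} follows from the next statement and a short Riemann--Hurwitz count.

\begin{theorem}
\label{thm:quotient}
For $g\geq 3$, every nontrivial quotient of $\Mod(S_g)$ has a subgroup isomorphic to $W_g$ or to $(\Z/3\Z)^g$.
\end{theorem}

We now describe the earlier work and say which parts of the argument come from it.

\p{Homomorphisms between mapping class groups}
Harvey--Korkmaz proved Theorem~\ref{thm:main} for $h<g$, using an element of order $4g+2$ \cite[Theorem~7]{HK}. The range $g\geq 6$, $h<2g-1$ is part of the classification of Aramayona--Souto \cite[Theorem~1.1]{AS}, which also allows punctures and boundary. Chen--Lanier found a much shorter argument for closed surfaces by using non-cyclic finite subgroups. Later, De Pool classified homomorphisms for $g\geq 4$ and $h\leq 6\cdot 2^{g-4}$ through a study of multitwists and their roots \cite[Theorem~1.2 and Corollary~1.3]{DP}. That theorem goes much further for large $g$, but it has a considerably longer proof and omits $g=3$.

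The two values of $h$ that Theorem~\ref{thm:main} adds to \cite[Theorem~1]{CL} for even $g$ follow from \cite{DP} when $g\geq 6$, and from the computer data tabulated in \cite{CL} when $g=4$. Our contribution is therefore the proof rather than the range.

\p{Comparison with the proof of Chen--Lanier}
Their proof has four ingredients. Each is replaced here by a short direct argument.

\begin{enumerate}
\item They use a dicyclic group for even $g$ and the product of a cyclic and a dihedral group for odd $g$. Each family requires its own case analysis of signatures, building on work of May--Zimmerman. We use $W_g$ for all $g$. A homomorphism $W_g\to(\Z/2\Z)^2$ controls the orders of elements well enough to leave just one signature.

\item They apply the theorem of Lanier--Margalit that every nontrivial periodic mapping class other than a hyperelliptic involution is a normal generator \cite[Theorem~1.1]{LM}. We only need to consider powers of $x$, and these visibly rotate a family of curves that pairwise meet once.

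\item When a hyperelliptic involution lies in the kernel, they factor the homomorphism through $\Sp(2g,\Z)$. This rests on Johnson's generating set for the Torelli group \cite{Johnson}. We use one lantern relation, and neither group appears.

\item They quote the minimal genus of $(\Z/3\Z)^g$ from M\"uller--Sarkar \cite{MS}. The bound we need can be read off from the Riemann--Hurwitz formula.
\end{enumerate}

Several of the ideas below are borrowed. The overall strategy is that of \cite{HK} and \cite{CL}. Lemma~\ref{lem:curve} is a case of the well-suited curve criterion \cite[Lemma~2.2]{LM}, and it appears earlier in \cite[Lemma~3]{HK}, where it is applied to powers of a periodic element much as it is here. Lemma~\ref{lem:hyp} combines the bounding pair from \cite[Theorem~4]{HK}, Johnson's use of the lantern relation \cite{Johnson}, and the order three handle rotations from \cite{CL}.

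The group $W_g$ is known as the generalized quasi-dihedral group. Hidalgo--Mar\'in Montilla--Quispe list the orders of its elements, show that $(2,4,4g)$ is its only triangular signature, and identify its minimal genus as $g$ \cite[Sections~2.1 and~3.1]{HMQ}. For odd $g$ it is isomorphic to the group from \cite{MZ} that Chen--Lanier use, so in that case Lemma~\ref{lem:gap}(1) is their result with a shorter proof. None of the results mentioned in this introduction is assumed in what follows.

\subsection*{Outline}
Section~\ref{sec:proof} contains the whole argument. We first rule out the two finite groups as subgroups of $\Mod(S_h)$, then prove Theorem~\ref{thm:quotient}, and finally deduce Theorem~\ref{thm:main}.

\section{Homomorphisms between mapping class groups}
\label{sec:proof}

We assume $g\geq 3$ throughout. The proof has two steps. The first, Lemma~\ref{lem:gap}, concerns only the target of the homomorphism. The second, Theorem~\ref{thm:quotient}, concerns only its domain.

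\begin{lemma}
\label{lem:gap}
Let $0\leq h\leq 2g$.
\begin{enumerate}
\item If $W_g$ embeds in $\Mod(S_h)$, then $h=g$.
\item The group $(\Z/3\Z)^g$ does not embed in $\Mod(S_h)$.
\end{enumerate}
\end{lemma}

We use the standard description of a non-cyclic finite subgroup $G$ of $\Mod(S_h)$. All finite subgroups of $\Mod(S_0)=1$ and $\Mod(S_1)=\SL(2,\Z)$ are cyclic, so $h\geq 2$. By Nielsen realization \cite{Kerckhoff}, $G$ acts faithfully by orientation-preserving isometries of some hyperbolic metric on $S_h$. Suppose that the quotient has genus $g_0$ and has $r$ cone points, of orders $\lambda_1,\dots,\lambda_r\geq 2$. The Riemann--Hurwitz formula says that
\begin{equation}
\label{eq:RH}
A\coloneqq\frac{2h-2}{|G|}=2g_0-2+\sum_{j=1}^r\Big(1-\frac1{\lambda_j}\Big),
\end{equation}
and $A>0$. Each $\lambda_j$ is the order of an element $c_j\in G$. When $g_0=0$, these elements can be chosen to generate $G$ and to satisfy $c_1\cdots c_r=1$; see \cite{Broughton}.

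\begin{proof}[Proof of Lemma~\ref{lem:gap}]
(1) Since $(2g-1)^2\equiv 1 \pmod{4g}$, the group $W_g$ is a semidirect product. Its elements are uniquely of the form $x^ky^e$ with $k\in\Z/4g\Z$ and $e\in\Z/2\Z$. Call $(k \bmod 2,\,e)$ the \emph{type} of this element. As $2g-1$ is odd, the type is a homomorphism onto $(\Z/2\Z)^2$. Using $(x^ky)^2=x^{2gk}$, we find the orders of the elements of nonzero type:
\[
\begin{array}{c|ccc}
\text{type} & (0,1) & (1,1) & (1,0)\\ \hline
\text{order} & 2 & 4 & \text{a multiple of } 4
\end{array}
\]

Take $G=W_g$ in \eqref{eq:RH}. Then $A=(h-1)/(4g)$, so $0<A<\frac12$. If $g_0\geq 1$, the right side of \eqref{eq:RH} is either $0$ or at least $\frac12$. Hence $g_0=0$, and $r\geq 3$ because $A>0$.

The types of $c_1,\dots,c_r$ generate $(\Z/2\Z)^2$ and sum to zero. So at least two of them have first coordinate $1$, and the corresponding $\lambda_j$ are at least $4$. If $r\geq 4$, this gives
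\[
A\geq -2+\tfrac34+\tfrac34+\tfrac12+\tfrac12=\tfrac12,
\]
which is too large. Thus $r=3$.

Three elements that generate $(\Z/2\Z)^2$ and sum to zero are its three nonzero elements. Let $u$ and $v$ be the $c_j$ of types $(1,0)$ and $(0,1)$. They generate $W_g$, since $c_1c_2c_3=1$. The subgroup $\langle u\rangle$ of the cyclic normal subgroup $\langle x\rangle$ is normal in $W_g$, and its index is at most $2$ because $v^2=1$. So $u$ has order $4g$. Therefore
\[
\frac{h-1}{4g}=A=1-\frac12-\frac14-\frac1{4g}=\frac{g-1}{4g},
\]
and $h=g$.

(2) If $G=(\Z/3\Z)^g$, then every $\lambda_j$ is $3$. By \eqref{eq:RH}, $A$ is a positive integer multiple of $\frac23$. This gives $h-1\geq 3^{g-1}>2g$, a contradiction.
\end{proof}

We turn to the second step. Besides the change of coordinates principle and the identity $fT_cf^{-1}=T_{f(c)}$, we need the following facts, which can be found in \cite[Chapters~3--5]{FM}.

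\begin{itemize}
\item \emph{Generation.} The group $\Mod(S_g)$ is generated by the twists about the Lickorish curves. Any two of these curves are joined by a sequence of curves in which consecutive terms meet once. Since $g\geq 3$, the group is perfect.

\item \emph{Two-chain relation.} If $a$ and $b$ meet once inside a one-holed torus with boundary $d$, then $T_aT_b(a)=b$ and $(T_aT_b)^6=T_d$.

\item \emph{Lantern relation.} A four-holed sphere with boundary curves $d,a_1,a_2,a_3$ contains curves $b_1,b_2,b_3$ such that $d,a_j,b_j$ bound a pair of pants for each $j$, and
\[
T_dT_{a_1}T_{a_2}T_{a_3}=T_{b_1}T_{b_2}T_{b_3}.
\]
\end{itemize}

In the next two lemmas, $\phi$ is a homomorphism from $\Mod(S_g)$ to an arbitrary group.

\begin{lemma}
\label{lem:curve}
If $\phi(f)=1$ and $i(c,f(c))=1$ for some curve $c$, then $\phi$ is trivial.
\end{lemma}

\begin{proof}
We have $\phi(T_{f(c)})=\phi(fT_cf^{-1})=\phi(T_c)$. By change of coordinates, $\phi(T_a)=\phi(T_b)$ whenever $i(a,b)=1$. All of the Lickorish generators therefore have the same image. So the image of $\phi$ is both cyclic and perfect, and hence trivial.
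\end{proof}

By a \emph{hyperelliptic involution} we mean the class of the deck transformation of a double cover of the sphere by $S_g$, branched over $2g+2$ points.

\begin{lemma}
\label{lem:hyp}
If $\phi$ is nontrivial and $\phi(\iota)=1$ for a hyperelliptic involution $\iota$, then the image of $\phi$ contains $(\Z/3\Z)^g$.
\end{lemma}

\begin{proof}
Choose a disk in the sphere that contains exactly four branch points, all in its interior. Its preimage is a two-holed torus whose boundary curves are exchanged by $\iota$. The complement of this preimage is connected, since there are branch points outside the disk. As $\phi(\iota)=1$, the twists about the two boundary curves have the same image. By change of coordinates,
\begin{equation}
\label{eq:BP}
\phi(T_a)=\phi(T_b)
\end{equation}
whenever $a\cup b$ bounds a two-holed torus with connected complement.

Now let $d$ bound a one-holed torus $H$. The complement of $H$ has genus $g-1\geq 2$. It is therefore the union of a four-holed sphere with boundary $d,a_1,a_2,a_3$ and a connected surface of genus $g-3$ with boundary $a_1,a_2,a_3$. Let $b_1,b_2,b_3$ be as in the lantern relation. The union of $H$ with the pair of pants bounded by $d,a_j,b_j$ is a two-holed torus with connected complement. So $\phi(T_{a_j})=\phi(T_{b_j})$ by \eqref{eq:BP}, and the lantern relation gives $\phi(T_d)=1$.

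Take disjoint one-holed tori $H_1,\dots,H_g$ in $S_g$. In $H_j$ choose curves $\alpha_j$ and $\beta_j$ that meet once, and set $t_j=(T_{\alpha_j}T_{\beta_j})^2$. The $t_j$ commute, and $\phi(t_j)^3=\phi(T_{\partial H_j})=1$. We obtain a homomorphism from $(\Z/3\Z)^g$ to the image of $\phi$, given by
\[
(e_1,\dots,e_g)\mapsto \phi(t_1^{e_1}\cdots t_g^{e_g}).
\]
To see that it is injective, let $f=t_1^{e_1}\cdots t_g^{e_g}$, with all exponents in $\{-1,0,1\}$ and with some $e_j\neq 0$. Since $t_j(\alpha_j)=T_{\alpha_j}(\beta_j)$, we have
\[
i(\alpha_j,f(\alpha_j))=i(\alpha_j,t_j^{\pm1}(\alpha_j))=i(\alpha_j,T_{\alpha_j}(\beta_j))=1.
\]
As $\phi$ is nontrivial, Lemma~\ref{lem:curve} shows that $\phi(f)\neq 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
Identify $S_g$ with the compact Riemann surface of
\[
w^2=z(z^{2g}+1),
\]
and let $\zeta=e^{2\pi i/(4g)}$. The function $z$ is a double cover of the sphere, branched over $0$, $\infty$, and the points $\zeta^{2j+1}$ for $j\in\Z/2g\Z$. The formulas
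\[
x(z,w)=(\zeta^2z,\ \zeta w),\qquad y(z,w)=(1/z,\ w/z^{g+1})
\]
define holomorphic automorphisms of this surface. They satisfy the relations of $W_g$, since $x^{4g}=y^2=1$ and
\[
yxy(z,w)=(\zeta^{-2}z,\ \zeta^{-2g-1}w)=x^{2g-1}(z,w).
\]
We use the same letters for their mapping classes. Note that $x^{2g}$ is the hyperelliptic involution $(z,w)\mapsto(z,-w)$.

For $j\in\Z/2g\Z$, let $\gamma_j$ be the preimage of the segment from $0$ to $\zeta^{2j+1}$. The segment joins two branch points and contains no others, so $\gamma_j$ is a simple closed curve. We have $x(\gamma_j)=\gamma_{j+1}$. Two different $\gamma_j$ meet only at the point over $0$. They cross there, because in the local coordinate $\sqrt z$ they are distinct lines through the origin. Hence
\begin{equation}
\label{eq:once}
i(\gamma_0,x^k(\gamma_0))=1\quad\text{whenever } 2g\nmid k.
\end{equation}

Let $\phi$ be a homomorphism from $\Mod(S_g)$ onto a nontrivial group $Q$. If $\phi(x^{2g})=1$, then $Q$ contains $(\Z/3\Z)^g$ by Lemma~\ref{lem:hyp}. Suppose instead that $\phi(x^{2g})\neq 1$. By \eqref{eq:once} and Lemma~\ref{lem:curve}, we also have $\phi(x^k)\neq 1$ for every other $k$ with $0<k<4g$. So $\phi(x)$ has order $4g$. Conjugation by $\phi(y)$ takes $\phi(x)$ to $\phi(x)^{2g-1}\neq\phi(x)$, so $\phi(y)$ is not a power of $\phi(x)$. Thus $\langle\phi(x),\phi(y)\rangle$ is a quotient of $W_g$ with more than $4g$ elements, and it is isomorphic to $W_g$.
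\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\phi$ were nontrivial, then $\Mod(S_h)$ would contain $W_g$ or $(\Z/3\Z)^g$ by Theorem~\ref{thm:quotient}. Since $h\leq 2g$ and $h\neq g$, Lemma~\ref{lem:gap} excludes both.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
J.~Aramayona and J.~Souto.
Homomorphisms between mapping class groups.
\emph{Geom. Topol.}, 16:2285--2341, 2012.

\bibitem{Broughton}
S.~A. Broughton.
Classifying finite group actions on surfaces of low genus.
\emph{J. Pure Appl. Algebra}, 69:233--270, 1991.

\bibitem{CL}
L.~Chen and J.~Lanier.
Constraining mapping class group homomorphisms using finite subgroups.
arXiv:2112.07843, 2021.

\bibitem{DP}
R.~De Pool.
Homomorphisms between pure mapping class groups.
arXiv:2410.18796, 2024.

\bibitem{FM}
B.~Farb and D.~Margalit.
\emph{A primer on mapping class groups}, volume 49 of \emph{Princeton Mathematical Series}.
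Princeton University Press, 2012.

\bibitem{HK}
W.~J. Harvey and M.~Korkmaz.
Homomorphisms from mapping class groups.
\emph{Bull. London Math. Soc.}, 37:275--284, 2005.

\bibitem{HMQ}
R.~A. Hidalgo, Y.~Mar\'in Montilla, and S.~Quispe.
Generalized quasi-dihedral group as automorphism group of Riemann surfaces.
arXiv:2210.01577, 2022.

\bibitem{Johnson}
D.~Johnson.
Homeomorphisms of a surface which act trivially on homology.
\emph{Proc. Amer. Math. Soc.}, 75:119--125, 1979.

\bibitem{Kerckhoff}
S.~P. Kerckhoff.
The Nielsen realization problem.
\emph{Ann. of Math. (2)}, 117:235--265, 1983.

\bibitem{LM}
J.~Lanier and D.~Margalit.
Normal generators for mapping class groups are abundant.
\emph{Comment. Math. Helv.}, 97:1--59, 2022.

\bibitem{MZ}
C.~L. May and J.~Zimmerman.
There is a group of every strong symmetric genus.
\emph{Bull. London Math. Soc.}, 35:433--439, 2003.

\bibitem{MS}
J.~M\"uller and S.~Sarkar.
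A structured description of the genus spectrum of abelian $p$-groups.
\emph{Glasg. Math. J.}, 61:381--423, 2019.

\end{thebibliography}

\end{document}
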